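\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak k}
\newcommand{\m}{\mathfrak m}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\title[Singular Partial Reductions]{Singular Partial Reductions and Chaos in
Hess-Appel'rot Systems on $SO(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

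\begin{document}

\begin{abstract}
We extend Jovanovi\'c's partial reduction theorem from free actions of compact
groups to all proper Hamiltonian actions and all values of the momentum map.
We also determine when the invariant manifolds lying over Liouville tori are
themselves tori. For the Hess-Appel'rot systems of Dragovi\'c and Gaji\'c we
decide, in every dimension and for all parameters, whether the reconstruction
of the motion creates topological entropy.
\\{\sc MSC:}\, 53D20, 37J35, 37B40, 70E45
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Hamiltonian flow with no symmetry may still preserve one level of a momentum
map. We ask how much of symplectic reduction survives in this situation, and
how much of the integrability of the reduced flow returns to the original one.

\subsection{Hess-Appel'rot Systems}
In the Hess-Appel'rot case of the heavy top, the angular momentum about the
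axis through the mass center is not conserved, but its zero level is invariant.
On that level the mass center moves as a spherical pendulum, as Zhukovskii
observed, and the rotation about the axis obeys a Riccati equation (see
\cite{BBM, DGJ}).

There are two families of $n$-dimensional analogues: the systems of Dragovi\'c
and Gaji\'c on $so(n)\times so(n)$ \cite{DG}, and those of Jovanovi\'c on
$so(n)\times\R^n$ \cite{Jo}. Both project to integrable systems of pendulum
type. The remaining {\it reconstruction problem} is singled out in \cite{DGJ}
as the challenging part of their dynamics.

\subsection{Regular Partial Reduction}
Let a Lie group $G$ act on a symplectic manifold $(M,\omega)$ with an
equivariant momentum map $\Phi:M\to\g^*$. Put $M_\eta=\Phi^{-1}(\eta)$, let
$\mathcal O_\eta$ be the coadjoint orbit of $\eta$, and consider the system
\begin{equation}\label{ham}
\dot x=X_h,\qquad dh=\omega(\cdot,X_h),\qquad h\in C^\infty(M).
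\end{equation}
For a {\it free} action of a {\it compact} connected group, Jovanovi\'c
\cite[Theorems 1 and 2]{Jo} proved the following (see also \cite{Jo2, DGJ}).
\begin{itemize}
\item[(A)] If $h$ is $G$-invariant on $\Phi^{-1}(\mathcal O_\eta)$, then
$M_\eta$ is invariant under \eqref{ham}.
\item[(B)] If $M_\eta$ is invariant, the flow on it projects to a Hamiltonian
flow on $M_\eta/G_\eta$. This is the {\it partial reduction}.
\item[(C)] If the reduced flow is completely integrable, $\eta$ is a regular
element of $\g^*$, and the integrals extend to commuting $G$-invariant
functions, then the preimages of Liouville tori are tori.
\end{itemize}

\subsection{Outline and Results}
The main result is Theorem \ref{main} (Section 2). It gives a necessary and
sufficient condition for the invariance of $M_\eta$, and proves (B) for every
proper action and every $\eta$. The flow is not equivariant, yet it is forced
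to preserve all orbit type strata. An example shows that (B) can fail when
stabilizers are noncompact. Statement (A) does not hold at all singular
values, and Theorem \ref{range} gives its exact range.

Theorem \ref{tori} characterizes, on every stratum, the Liouville tori whose
preimages are tori. For free actions it shows that the two additional
hypotheses in (C) are necessary, the extension being understood near the given
torus. It also identifies the obstruction to the extension for arbitrary $\eta$.
In Section 3 we remove freeness from the partial Lagrange-Routh reduction.

The flow in (C) is known to be in general not quasi-periodic \cite{Jo}. We show
that in the rigid body examples it can have positive topological entropy. On
$so(n)\times\R^n$ this is possible exactly for $n\ge4$ (Theorem \ref{en},
Section 4); we do not classify all inertia operators in that family. For the
Dragovi\'c-Gaji\'c systems the classification is complete (Theorem \ref{DGthm},
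Section 5). In particular, for $n\ge5$ every one of them, except the Lagrange
top itself, is chaotic on its invariant manifold.

\section{Singular Partial Reductions and Integrability}

Fix any $\eta\in\g^*$. Let $K$ be the identity component of $G_\eta$ and $\h$
its Lie algebra. If $G$ is compact and connected, then $K=G_\eta$.

For $x\in M_\eta$ we have $\ker d\Phi_x=(\g\cdot x)^\omega$, and the kernel of
$\omega$ on this space is $\h\cdot x$. The stabilizer $G_x$, with identity
component $G_x^0$, acts on the {\it symplectic slice}
$$
V_x=\ker d\Phi_x/\h\cdot x .
$$
Let $E_x\subset\ker d\Phi_x$ be the preimage of the space of $G_x^0$-fixed
vectors of $V_x$, and let
$$
Z_d=\{x\in M_\eta \mid \dim G_x=d\}.
$$
For a proper action, a {\it stratum} is the set of points of $M_\eta$ whose
stabilizers in $K$ belong to a given $K$-conjugacy class. We allow manifolds to
have components of different dimensions.

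\begin{theorem}\label{main}
Suppose that $G_x^0$ is compact for all $x\in M_\eta$. This holds for every
proper action and every free action.

{\rm (i)} The following conditions are equivalent:
\begin{itemize}
\item[(a)] $M_\eta$ is invariant under \eqref{ham};
\item[(b)] $X_hf$ vanishes on $M_\eta$ whenever $f\in C^\infty(M)$ does;
\item[(c)] $X_h(x)\in E_x$ for all $x\in M_\eta$;
\item[(d)] $X_h(x)\in E_x$ for all $x$ in a dense subset of $M_\eta$.
\end{itemize}

{\rm (ii)} Under these conditions $h|_{M_\eta}$ is $K$-invariant, each $Z_d$ is
an invariant submanifold, and the flow preserves the foliation of $Z_d$ by
$K$-orbits.

{\rm (iii)} If, in addition, the action is proper, then every stratum $S$ is an
invariant submanifold, and $X_h|_S$ projects under $\pi:S\to S/K$ to the
Hamiltonian vector field $X_H$. Here the symplectic form $\omega_S$ and the
function $H$ on $S/K$ are defined by $\pi^*\omega_S=\omega|_S$ and
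$H\circ\pi=h|_S$.
\end{theorem}

\begin{example}
The hypothesis on stabilizers cannot be dropped. Let $G=\R^2$ act on $T^*\R^2$
with $\Phi=(p_1,p_2^2/2)$. Then $M_0$ is the zero section, and the orbits in it
are the lines $q_2=\mathrm{const}$. The function $h=q_1p_2$ vanishes on $M_0$
and its flow preserves $M_0$. But this flow is
$(q_1,q_2)\mapsto(q_1,q_2+tq_1)$, which does not descend to $M_0/G$.
\end{example}

\begin{theorem}\label{range}
Let $G$ be compact and connected. Statement {\rm (A)} holds at $\eta$ for all
$h$ if and only if $G_x^0$ acts trivially on $V_x$ for a dense set of points
$x\in M_\eta$.
\end{theorem}

The simplest failure of (A) is given by the rotations of $\CC$, with $M_0=\{0\}$
and $h=\re z$.

\begin{theorem}\label{tori}
Let $G$ be compact and connected, and let $M_\eta$ be invariant. Suppose that
the reduced system on $S/K$ has commuting integrals $F_1,\dots,F_m$, where
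$2m=\dim S/K$. Let $\NN$ be a compact connected component of a regular level of
these integrals, $\MM=\pi^{-1}(\NN)$ and $x\in\MM$.

{\rm (i)} $\MM$ is an invariant isotropic manifold. It is a torus if and only
if $K_x\supset[K,K]$ and the principal $K/K_x$-bundle $\MM\to\NN$ has zero
Chern class.

{\rm (ii)} Let the action be free. The functions $F_i\circ\pi$ extend to
commuting $G$-invariant functions near $G\cdot\MM$ if and only if the principal
$K$-bundle $\MM\to\NN$ admits a flat connection.

{\rm (iii)} For a free action, $\MM$ is a torus if and only if $\eta$ is a
regular element of $\g^*$ and the extension in {\rm (ii)} exists.
\end{theorem}

\begin{example}
The extension need not exist. Let $Q$ be the quotient of the Heisenberg group
by its integer lattice, with a metric induced by a left-invariant one (these
geodesic flows were studied by Butler \cite{Bu}). The center induces a free
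circle action. The reduction at $\eta=0$ is the geodesic flow of a flat $\T^2$,
and each $\MM$ is diffeomorphic to $Q$, which is not a torus.
\end{example}

For $G$-invariant $h$, Theorem \ref{main}(iii) is the singular reduction of
Arms, Marsden and Moncrief \cite{AMM}, Sjamaar and Lerman \cite{SL}, and Bates
and Lerman \cite{BL}. There the strata are preserved because the flow is
equivariant. Reduction along the kernel of $\omega$ on an invariant submanifold
of constant rank is classical \cite{LM}; a recent treatment for functionally
independent invariant relations is \cite{AEG}. Arms, Gotay and Jennings
\cite{AGJ} compared the intrinsic reductions of a singular zero level with the
group reduction, and for compact $G$ and $\eta=0$ their work overlaps with
item (ii). Vector fields on such levels are also studied in \cite{Wa}. The main
step below is the implication (b)$\Rightarrow$(c), which recovers the
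submanifolds $Z_d$ from the closed set $M_\eta$ alone.

\subsection{Local Model}
We use the Marle-Guillemin-Sternberg normal form (see \cite{BL, OR}). Let the
action be proper, $x\in M_\eta$, $L=G_x$ and $V=V_x$. Choose $L$-invariant
splittings $\g=\h\oplus\mathfrak q$ and $\h=\mathfrak l\oplus\m$. Then an
invariant neighborhood of $x$ is equivariantly identified with a neighborhood
of the zero section in $G\times_L(\m^*\times V)$, so that $x=[e,0,0]$ and
$$
\Phi[g,\rho,v]=\Ad^*_g\big(\eta+\rho+\Phi_V(v)\big).
$$
Here $\Ad^*$ is the coadjoint action, $\omega_x$ restricts to the given form on
$V$, and $\Phi_V$ is the quadratic momentum map of $L$. Up to a constant
factor, its components are $\omega(\xi v,v)$, $\xi\in\mathfrak l$.

If only $L=G_x^0$ is known to be compact, take a small $L$-invariant disc $D$
through $x$, complementary to $\g\cdot x$. The map $G\times_LD\to M$ is an
equivariant local diffeomorphism, and $G$ acts properly on its source. Pulling
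back $\omega$ and $\Phi$, we get the same model near $x$, with the same
stabilizer algebras.

Introduce coordinates $(q,\zeta,\rho,v)\mapsto[\exp\zeta\exp q,\rho,v]$, where
$q\in\mathfrak q$ and $\zeta\in\m$. The map
$(q,\nu)\mapsto\Ad^*_{\exp q}(\eta+\nu)$ from
$\mathfrak q\times\ann\mathfrak q$ to $\g^*$ is a local diffeomorphism at the
origin. Hence near $x$ the set $M_\eta$ is the cone
\begin{equation}\label{cone}
C=\{q=0,\ \rho=0,\ \Phi_V(v)=0\}.
\end{equation}
Write $V=V_0\oplus W$, where $V_0$ is the fixed space of $L^0$ and $W$ is its
symplectic complement. (The fixed space of a compact group is symplectic.) The
stabilizer of $[\exp\zeta,0,v]$ is the conjugate of $L_v$ by $\exp\zeta$. Thus
for $d=\dim G_x$ the set $Z_d$ coincides near $x$ with $\m\times V_0$. So $Z_d$
is a submanifold, and
\begin{equation}\label{tangent}
T_xZ_d=\m\oplus V_0=E_x,\qquad \ker\omega|_{E_x}=\m=\h\cdot x .
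\end{equation}

\medskip
\noindent{\it Proof of Theorem \ref{main}.} (i) The implications
(a)$\Rightarrow$(b) and (c)$\Rightarrow$(d) are clear, and (d)$\Rightarrow$(b)
follows from \eqref{tangent} by continuity.

Assume (c). By \eqref{tangent}, $X_h$ is tangent to every $Z_d$. The set of
times at which a trajectory lies in $M_\eta$ is therefore open as well as
closed, and $\dim G_x$ is locally constant on it. This proves (a), together
with the invariance of each $Z_d$.

Assume (b). Using cut-off functions, we may apply it in the chart
\eqref{cone}. Put $u=X_h(x)$. If a homogeneous polynomial $P$ of degree $k\ge1$
vanishes on $C$, then so does $\partial_uP$, because
$$
\partial_uP(c)=\lim_{t\to0}t^{1-k}(X_hP)(tc)=0,\qquad c\in C.
$$
Taking for $P$ the components of $q$ and $\rho$, we get $u\in\m\oplus V$. Let
$w$ be the $V$-component of $u$. Taking $P=\omega(\xi v,v)$, we get
\begin{equation}\label{key}
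\omega(\xi w,v)=0,\qquad \xi\in\mathfrak l,\quad v\in V',
\end{equation}
where $V'$ is the linear span of $\Phi_V^{-1}(0)$. Taking now
$P=\omega(\xi w,v)$, we get $\Phi_V(w)=0$, so $w\in V'$.

Choose an $L$-invariant complex structure $\mathsf J$ on $V$ compatible with
$\omega$. The cone $\Phi_V^{-1}(0)$, and hence $V'$, is invariant under $L$ and
$\mathsf J$. So we may put $v=\mathsf J\xi w$ in \eqref{key}, which gives
$\xi w=0$. Thus $w\in V_0$, which is (c).

(ii) Since $X_h(x)\in(\g\cdot x)^\omega$, the differential $dh_x$ vanishes on
$\g\cdot x$. As $K$ is connected and preserves $M_\eta$, the function
$h|_{M_\eta}$ is $K$-invariant. The flow preserves $Z_d$ and $\omega|_{Z_d}$,
hence also the kernel of this form. By \eqref{tangent}, the leaves of the
kernel are the $K$-orbits.

(iii) Use the model with $L=G_x$. Then $L^0\subset K_x\subset L$, and the
stabilizer in $K$ of $[\exp\zeta,0,v]$ is $K$-conjugate to $(K_x)_v$. A closed
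subgroup of the compact group $K_x$ that is conjugate to $K_x$ equals $K_x$.
So the stratum through $x$ is locally $\m\times V^{K_x}$, and the kernel of
$\omega|_S$ is $\h\cdot x$. The action of $K$ on $S$ is proper with one orbit
type. Hence $S/K$ is a manifold, and $\omega|_S$ descends to a symplectic form.

By (c), $X_h(x)=\zeta+w$ with $\zeta\in\m$ and $w\in V_0$. By (ii), the
functional $dh_x|_{V_0}=\omega(\cdot,w)$ is $K_x$-invariant. Since $V_0$ is
symplectic, $w$ is fixed by $K_x$. Thus $X_h$ is tangent to all strata, and they
are invariant by the argument used in (i). Finally, restricting
$dh=\omega(\cdot,X_h)$ to $S$ gives $dH=\omega_S(\cdot,d\pi X_h)$. $\Box$

\medskip
\noindent{\it Proof of Theorem \ref{range}.} If $h$ is $G$-invariant on
$\Phi^{-1}(\mathcal O_\eta)$, then $X_h(x)\in\ker d\Phi_x$ for $x\in M_\eta$.
Under the stated condition $\ker d\Phi_x=E_x$ on a dense set, so (d) holds.

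If the condition fails, then $W\ne0$ on a nonempty open subset of $M_\eta$.
Choose $x$ in this subset with $d=\dim G_x$ minimal. Then $M_\eta=Z_d$ near
$x$, that is, $\Phi_V^{-1}(0)=V_0$. The compact orbit $\mathcal O_\eta$ meets
$\eta+\ann\mathfrak q$ near $\eta$ only at $\eta$. Hence the $W$-component of
$v$ vanishes on $\Phi^{-1}(\mathcal O_\eta)$ near $x$. Let $h$ be a nonzero
linear function of this component, multiplied by a cut-off function. Then
$h=0$ on $\Phi^{-1}(\mathcal O_\eta)$. But $dh_x|_W\ne0$ and
$\omega(W,E_x)=0$, so (c) fails. $\Box$

\medskip
\noindent{\it Proof of Theorem \ref{tori}.} (i) Since $\NN$ is an invariant
Lagrangian torus, $\MM$ is invariant and isotropic by Theorem \ref{main}. It is
a bundle over $\NN$ with fiber $K/K_x$. A principal torus bundle with zero
Chern class is trivial, so the stated conditions are sufficient.

Conversely, let $\MM$ be a torus and put $K'=[K,K]$. By the homotopy sequence,
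$K/K_x$ is aspherical. It fibers over the torus $K/K'K_x$ with fiber
$K'/(K'\cap K_x)$, which is therefore aspherical too. As $K'$ is compact and
semisimple, this fiber has finite fundamental group. Its universal cover is
then a closed contractible manifold, hence a point. So $K'\subset K_x$, and
$\MM\to\NN$ is a principal bundle for the torus $T=K/K_x$. Consider the exact
sequence
$$
0\to H^1(\NN;\R)\to H^1(\MM;\R)\to H^1(T;\R)\to H^2(\NN;\R).
$$
The last map is the real Chern class, and it vanishes because
$b_1(\MM)=m+\dim T$. Since $H^2(\NN;\mathbb Z)$ has no torsion, the integral
class vanishes as well.

(ii) Suppose that the extensions exist. Their Hamiltonian vector fields are
$K$-invariant, commute, are tangent to $\MM$, and project to the frame
$X_{F_1},\dots,X_{F_m}$ of $\NN$. So they span a flat connection.

For the converse, let $O$ be a tubular neighborhood of $\NN$. By homotopy
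invariance of bundles, $\pi^{-1}(O)\to O$ has a flat connection form $\theta$.
Embed $\h^*$ in $\g^*$ by an invariant scalar product, and let $R$ be the
preimage under $\Phi$ of a small ball about $\eta$ in $\h^*$. By the symplectic
cross-section theorem \cite{GS}, $R$ is a $K$-invariant symplectic submanifold
and $G\times_KR\to M$ is an open embedding. Since $K$ fixes $\eta$, the
submanifold $M_\eta$ is coisotropic in $R$.

The manifold $\pi^{-1}(O)$ is also coisotropic, with the same induced form, as
the zero section in
$$
\big(\pi^{-1}(O)\times\h^*,\ \pi^*\omega_S+d(\nu,\theta)\big),\qquad\nu\in\h^*.
$$
By the equivariant uniqueness of coisotropic embeddings \cite{BL, GS}, the two
embeddings have $K$-symplectomorphic neighborhoods. Over a ball $O'\subset O$,
a flat trivialization turns this model into the symplectic product
$O'\times T^*K$. Hence the projection to $O$ is a $K$-invariant Poisson map.

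Pull back the $F_i$ by this map and extend them from $R$ by $G$-invariance.
Hamiltonian vector fields of invariant functions preserve $\Phi$, so they are
tangent to $R$. The brackets of the extensions can thus be computed on $R$,
where they vanish.

(iii) The group $K$ is a torus exactly when $\eta$ is regular. A principal
torus bundle over $\T^m$ is flat exactly when its Chern class vanishes. Now
combine (i) and (ii). $\Box$

\section{Lagrange-Routh Reductions for Nonfree Actions}

At the zero level of a cotangent bundle, the obstruction found in Theorem
\ref{range} never occurs. We therefore get the following extension of
\cite[Theorem 3]{Jo}, stated in Hamiltonian form.

\begin{corollary}
Let a connected Lie group $G$ act properly on $Q$, and let $\Phi$ be the
momentum map of the lifted action on $T^*Q$. The set $\Phi^{-1}(0)$ is
invariant under $X_h$ if and only if $h|_{\Phi^{-1}(0)}$ is $G$-invariant. In
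that case the flow reduces on every stratum.
\end{corollary}

\noindent{\it Proof.} By Theorem \ref{main}, it is enough to show that
$E_x=\ker d\Phi_x$ on a dense subset of $\Phi^{-1}(0)$. Over the union of the
principal orbits, $\Phi^{-1}(0)$ is the conormal bundle of the orbits, and
$G_{(q,p)}=G_q$. So this part of $\Phi^{-1}(0)$ is locally a single $Z_d$, of
codimension $\dim G\cdot q=\rank d\Phi$, and the equality holds there.

To see that this part is dense, write $Q$ near $q=[e,0]$ as $G\times_L\Sigma$,
with $\Sigma$ a Euclidean $L$-module. The covectors in $\Phi^{-1}(0)$ at
$[e,s]$ are given by the vectors $p\in\Sigma$ orthogonal to
$\mathfrak l\cdot s$. Given $p\in\Sigma$, choose $s$ maximizing $(p,s)$ on a
principal $L$-orbit. Then $p\perp\mathfrak l\cdot s$, and
$([e,ts],p)\to(q,p)$ as $t\to0$. $\Box$

\section{Reconstruction for the Systems on $so(n)\times\R^n$}

From now on $K$ is compact, and entropy means topological entropy.

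\begin{definition}
The reconstruction is {\it tame} if, for every compact invariant set $\NN$ of
the reduced system, the flows on $\NN$ and $\pi^{-1}(\NN)$ have equal entropy.
It is {\it chaotic} if the flow on $\pi^{-1}(\NN)$ has positive entropy for
some invariant torus $\NN$ carrying a quasi-periodic flow.
\end{definition}

\subsection{Entropy and Horseshoes}
We need two standard results. The first is {\it Bowen's inequality}
\cite[Theorem 17]{Bo}. The entropy of a compact system is at least that of any
factor, and exceeds it by at most the supremum of the entropies of the fibers.

The second is the {\it Melnikov criterion} (\cite[Sections 4.5 and 5.3]{GH},
\cite{Ber}). Let $x'=X_0(x)+\eps X_1(x,s,\eps)$ be a smooth system on a
surface, periodic in $s$. Suppose that $X_0$ has a Hamiltonian $E$ with respect
to some area form, and has a homoclinic loop or a heteroclinic cycle of
hyperbolic saddles. Suppose that for each connecting orbit $x(s)$ the function
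$$
\mathcal I(\theta)=\int_\R dE(X_1)(x(s),s+\theta,0)\,ds
$$
has a simple zero. Then for small $\eps\ne0$ the period map has, near the
cycle, a {\it horseshoe}: a compact hyperbolic set of positive entropy.

To pass to quasi-periodic forcing we use a variant of inverse shadowing. The
idea of the proof is taken from that theory (see \cite{Pi}).

\begin{lemma}\label{robust}
Let $\Lambda$ be a horseshoe of a smooth diffeomorphism $f$, defined near a
compact neighborhood $U$ of $\Lambda$ in a surface $\Sigma$. There is
$\delta>0$ with the following property. If $Y$ is a nonempty compact metric
space and $F=(F_1,F_2):U\times Y\to\Sigma\times Y$ is continuous, with
$\operatorname{dist}(F_1(x,y),f(x))<\delta$, then $F$ has a compact forward
invariant set of positive entropy.
\end{lemma}

\noindent{\it Proof.} Fix $y_0\in Y$ and an orbit $\bar x_j$ in $\Lambda$. On
sequences $v_j\in T_{\bar x_j}\Sigma$, $0\le j\le N$, the operator
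$(v_j)\mapsto(v_{j+1}-df\,v_j)_{j<N}$ has the right inverse
$$
(\mathcal Rw)_j=\sum_{i<j}df^{\,j-i-1}w_i^s-\sum_{i\ge j}df^{\,j-i-1}w_i^u ,
$$
where $w^s$ and $w^u$ are the stable and unstable components. In the maximum
norm, $\mathcal R$ is bounded independently of $N$ and of the orbit. For
$\|v\|\le r$ put $x_j=\exp_{\bar x_j}v_j$, $y_{j+1}=F_2(x_j,y_j)$ and
$$
Q_j(v)=\exp^{-1}_{\bar x_{j+1}}F_1(x_j,y_j)-df\,v_j=O(r^2+\delta).
$$
If first $r$ and then $\delta$ are chosen small, $\mathcal RQ$ maps this ball
continuously into itself. A fixed point, given by Brouwer's theorem, is an orbit
segment of $F$. Letting $N\to\infty$, we find a forward orbit of $F$ whose first
component stays $r$-close to $\bar x_j$. Thus $3r$-separated orbits in
$\Lambda$ give $r$-separated orbits of $F$ that remain in $U\times Y$. For
small $r$ their number grows exponentially. $\Box$

\medskip
If $F$ is the return map of a flow to a transversal section, the flow then has
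positive entropy too, by the variational principle and Abramov's formula.

\subsection{Equations on the Invariant Manifold}
Consider the $n$-dimensional Hess-Appel'rot system of \cite[Section 4]{Jo}. As
there, the inertia operator is any positive definite operator satisfying the
Hess-Appel'rot condition. Here $K=SO(n-1)$, and the reduced system is the
spherical pendulum on $S^{n-1}$.

Let $(y,z)\in\R^{n-1}\times\R$ be the unit vertical vector in the body frame,
and let $p\in\R^{n-1}$ consist of the suitably scaled momenta $m_{in}$. On the
invariant manifold, the Euler-Poisson equations of \cite[Section 4.3]{Jo} are
\begin{equation}\label{HA}
\dot p=-B(p)p-\mu y,\qquad \dot y=-B(p)y-zp,\qquad \dot z=(p,y).
\end{equation}
The constant $\mu>0$ is proportional to the weight. The linear map
$B:\R^{n-1}\to so(n-1)$ is the scaled off-diagonal block of the inverse inertia
operator. It can be arbitrary, and it vanishes for the Lagrange top.

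Put $r=|p|$. The functions $e=r^2/2+\mu z$ and $j=|p\wedge y|$ are integrals,
and
\begin{equation}\label{z}
\dot z^2=2(e-\mu z)(1-z^2)-j^2,\qquad \ddot z=3\mu z^2-2ez-\mu .
\end{equation}
For $j>0$ write $p=ru$ and $y=(\dot z\,u-jv)/r$, with $u,v$ orthonormal. The
operator $d/dt+B(p)$ sends $p$ and $y$ into their span. So in the time
$ds=r\,dt$ we get
\begin{equation}\label{frame}
u'=-B(u)u+kv,\qquad v'=-B(u)v-ku,\qquad k=\mu j/r^3 .
\end{equation}
A level of $(e,j)$ is the product of the manifold of pairs $(u,v)$ and the
closed orbit $\Gamma$ of \eqref{z} in the plane $(z,\dot z)$.

For {\it conical motions} $\Gamma$ is a point, with $z=z_0\in(-1,0)$. Then
$r^2=\mu(1-z_0^2)/|z_0|$, and $k=k_0=|z_0|/\sqrt{1-z_0^2}$ can be any positive
number. Eliminating $z_0$, we have
\begin{equation}\label{conical}
r^2k_0\sqrt{1+k_0^2}=\mu .
\end{equation}
On nearby levels $k$ is uniformly close to $k_0$. Small oscillations of $z$ at
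fixed $e$ have frequency $\sqrt{r^2-4\mu z_0}$ in the time $t$, and they change
$j$ only to second order. They form a smooth family of motions with periodic
\begin{equation}\label{osc}
k(s)=k_0+\eps\cos\nu s+O(\eps^2),\qquad \nu=\sqrt{1+4k_0^2}.
\end{equation}

\begin{theorem}\label{en}
{\rm (i)} For $n=3$ the reconstruction is tame.

{\rm (ii)} Let $n\ge4$, and let $B(p)w=(bp)\times w$ for all $p,w$ in a
subspace $\R^3\subset\R^{n-1}$. Suppose that $b$ is symmetric with distinct
eigenvalues, the middle one being nonzero. Then the reconstruction is chaotic.
More precisely, the entropy is positive over all two-dimensional tori of the
pendulum with $(e,j)$ in a nonempty open set of attained values.
\end{theorem}

Since $b$ can be arbitrarily small, such systems exist arbitrarily close to the
Lagrange top. The computation in (ii) follows the pattern of the splitting of
separatrices of the Euler top (cf.\ \cite{Zi}).

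\medskip
\noindent{\it Proof.} (i) The fibers are circles. Cut the fibers over a reduced
trajectory at times $0,1,\dots,N$ into short arcs, and pull the cuts back to
time $0$. This gives $O(N)$ arcs, each of which is short at all these times. So
the fibers have zero entropy, and Bowen's inequality applies.

(ii) The group $SO(n-1)$ is transitive on orthonormal pairs. Hence the whole
level of $(e,j)$ is a factor of $\pi^{-1}(\NN)$, and it suffices to find
entropy on its invariant subset $u,v\in\R^3$. There
\begin{equation}\label{euler}
u'=u\times bu+kv,\qquad v'=v\times bu-ku .
\end{equation}
Choose an oriented orthonormal eigenbasis $e_1,e_2,e_3$ such that $b_2$ is the
middle eigenvalue and $b_1b_2>0$. First let $k=k_0$ be a small constant.

For $u\ne\pm e_3$ let $\psi$ be the angle from $e_3\times u$ to $v$ about $u$,
and let $\phi$ be the azimuth of $u$. Put
$\varpi=(b_1u_1^2+b_2u_2^2)/(u_1^2+u_2^2)$. At $k_0=0$ we have
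$$
\psi'+u_3\phi'=(v',u\times v)=-(u,bu),\qquad \phi'=u_3(\varpi-b_3),
$$
so $\psi'=-\varpi\ne0$. Thus, away from $\pm e_3$ and for small $k_0$, we can
take $\psi$ as time. We obtain a $2\pi$-periodic system for $u\in S^2$. At
$k_0=0$ it is a reparametrized Euler top, with Hamiltonian $E=(u,bu)/2$ and
saddles $\pm e_2$. The saddles are joined in both directions by halves of the
two great circles $(u,bu)=b_2$. Since $E'=k_0(v,bu)$, the Melnikov function is
$\pm\int(v,bu)\,ds$.

Let $\mathbf n$ be a unit normal to the plane of a separatrix. Along the
separatrix, $bu-b_2u$ is orthogonal to $u$ and $u'$, so it equals
$\sigma\mathbf n$. Here
$$
\sigma^2=|u'|^2=\lambda^2(1-u_2^2),\qquad \lambda=\sqrt{(b_2-b_1)(b_3-b_2)} .
$$
Hence $\sigma=\lambda\sech\lambda s$ for a suitable sign of $\mathbf n$ and
origin of $s$. With $w=u\times v$ we have
$(v,\mathbf n)'=-b_2(w,\mathbf n)$ and $(w,\mathbf n)'=b_2(v,\mathbf n)$. So
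$(v,\mathbf n)=\cos(b_2s+\theta)$, where $\theta=\pm\psi(0)+\mathrm{const}$.
Therefore
$$
\int_\R(v,bu)\,ds=\pi\sech\frac{\pi b_2}{2\lambda}\,\cos\theta .
$$
This function has simple zeros, so the period map has a horseshoe for small
$k_0>0$.

Fix such a $k_0$. For $(e,j)$ close to the corresponding conical value, apply
Lemma \ref{robust} to the return map to $\psi=0$, with $Y=\Gamma$. $\Box$

\section{Reconstruction for the Systems on $so(n)\times so(n)$}

Let $n\ge4$. In the left trivialization of $T^*SO(n)$, the Dragovi\'c-Gaji\'c
system \cite{DG} reads
\begin{equation}\label{DGsys}
\dot m=[m,\Omega]+[g^{-1}\chi g,\chi],\qquad \dot g=g\Omega,\qquad
\Omega=Jm+mJ,
\end{equation}
where
$$
J=\begin{pmatrix}J_1\mathrm{Id}_2&D\\ D^T&J_3\mathrm{Id}_{n-2}\end{pmatrix},
\qquad
D=\begin{pmatrix}J_{13}&0&0&\cdots&0\\0&J_{24}&0&\cdots&0\end{pmatrix}.
$$
Here $a=J_1+J_3>0$ and $\chi=\chi_{12}f_1\wedge f_2+\chi_{34}f_3\wedge f_4\ne0$
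in the standard basis $f_i$, with $\chi_{34}=0$ if $n>4$. The invariant
manifold is the zero momentum level of the right action of
$K=SO(2)\times SO(n-2)$. The case $D=0$ is the Lagrange top, or the Lagrange
bitop if $n=4$.

\begin{theorem}\label{DGthm}
{\rm (i)} For $n=4$ the reconstruction is tame if $J_{13}^2=J_{24}^2$, and
chaotic otherwise. In the latter case the flow has positive entropy on each
member of a nonempty open family of invariant $6$-dimensional Lagrangian tori.

{\rm (ii)} For $n\ge5$ the reconstruction is tame if $J_{13}=J_{24}=0$, and
chaotic otherwise.
\end{theorem}

In \cite[Theorem 10]{Jo} the reconstruction for $n=4$ is counted as two
additional quadratures. We shall see that it is literally solved by quadratures
when $J_{13}^2=J_{24}^2$. In all other cases the two reconstruction equations
have horseshoes over suitable reduced motions.

\subsection{Reconstruction Equations}
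On the invariant manifold we have
$$
m=\begin{pmatrix}0&P\\-P^T&0\end{pmatrix},\qquad
\Omega=am+\diag(PD^T-DP^T,\ D^TP-P^TD).
$$
Let $(g_0,m_0)$ be a solution on this manifold for $D=0$. From now on, $P(t)$
denotes the block of $m_0$. Substitution shows that the solutions of
\eqref{DGsys} over the same reduced trajectory are $g=g_0\kappa$,
$m=\kappa^{-1}m_0\kappa$, where $\kappa=\diag(\kappa_1,\kappa_2)\in K$ satisfies
\begin{equation}\label{kappa}
\dot\kappa_1\kappa_1^{-1}=PX^T-XP^T,\quad
\dot\kappa_2\kappa_2^{-1}=X^TP-P^TX,\quad X=\kappa_1D\kappa_2^{-1}.
\end{equation}
In particular,
\begin{equation}\label{X}
\dot X=PX^TX-XX^TP .
\end{equation}

Let $n=4$. Identify $\R^2$ with $\CC$ and write a real $2\times2$ matrix as
$A\zeta=A_+\zeta+A_-\bar\zeta$. Then
$$
(A^T)_+=\bar A_+,\qquad (A^T)_-=A_-,\qquad (AB)_+=A_+B_++A_-\bar B_- .
$$
The algebra $so(4)$ is the sum of two ideals, labelled $+$ and $-$. The first is
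$su(2)$, and the second is its conjugate by
$(\zeta_1,\zeta_2)\mapsto(\zeta_1,\bar\zeta_2)$. In each ideal put
$$
\Ad_{g_0^{-1}}\begin{pmatrix}i&0\\0&-i\end{pmatrix}
=\begin{pmatrix}iz_\pm&-iy_\pm\\-i\bar y_\pm&-iz_\pm\end{pmatrix},
\qquad p_\pm=2aP_\pm .
$$
The triples $(p_\pm,y_\pm,z_\pm)$ satisfy \eqref{HA} with $B=0$ and
$\mu_\pm=a(\chi_{12}\mp\chi_{34})^2$. So the reduced system is a pair of
independent spherical pendula. Write $p_\pm=r_\pm e^{i\alpha_\pm}$, and give
$j_\pm$ and $k_\pm$ signs by taking $v=iu$ in \eqref{frame}. Then
$\dot\alpha_\pm=r_\pm k_\pm$.

A Liouville torus of a spherical pendulum is Lagrangian in $T^*S^2$, so it has
zero self-intersection and is therefore null-homologous. It follows that
$H^2(S^2\times S^2)$ restricts to zero on a product of two such tori. By
Theorem \ref{tori}, the preimage of the product is a Lagrangian $6$-torus.

Put $\kappa_1=e^{i\theta_1}$, $\kappa_2=e^{i\theta_2}$ and
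$\phi_\pm=\theta_1\mp\theta_2$. Then \eqref{kappa} becomes
\begin{equation}\label{phi}
\dot\phi_\pm=c_\mp\im\big(p_\mp e^{-i\phi_\mp}\big),\qquad
c_\pm=(J_{13}\pm J_{24})/a .
\end{equation}
Where $r_\pm\neq0$, the angles $l_\pm=\alpha_\pm-\phi_\pm$ are the arguments of
the two components of the block of $m$. They satisfy
\begin{equation}\label{l}
\dot l_+=r_+k_+-c_-r_-\sin l_-,\qquad \dot l_-=r_-k_--c_+r_+\sin l_+ .
\end{equation}
Up to notation, these equations were derived in \cite[Section 5]{DG}.

\subsection{The Case $n=4$}
If $c_+c_-=0$, one of the angles in \eqref{phi} is constant and the other is
found by a quadrature. Over a compact invariant set, the time-$t$ maps between
fibers then have Lipschitz constants $O(1+t)$. So the fibers have zero entropy,
and the reconstruction is tame.

Let $c_+c_-\ne0$. Shifting $l_\pm$ by $\pi$ if necessary, we may assume
$c_\pm>0$. By the symmetry of \eqref{l} we may also assume $\mu_+>0$. Fix a
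large number $N$. Let the first pendulum rotate in a vertical plane:
$$
k_+=0,\qquad z_+=\cos s,\qquad \dot s^2=r_+^2=\eps^{-1}-2\mu_+\cos s .
$$
Let the second perform the conical motion with $r_-^2=N^2/\eps$, or run along
the equator with this speed if $\mu_-=0$. By \eqref{conical},
$k_-=\eps\mu_-/N^2+O(\eps^2)$. Put $A=Nc_-$ and $C=c_+<A$. In the time $s$,
equations \eqref{l} are $2\pi$-periodic and smooth in $\eps$:
$$
l_+'=-A(1+\eps\mu_+\cos s)\sin l_-+O(\eps^2),\quad
l_-'=-C\sin l_++\eps\mu_-/N+O(\eps^2).
$$

For $\eps=0$ the Hamiltonian is $E=C\cos l_+-A\cos l_-$. The saddle $(0,0)$ has
a homoclinic orbit on $\T^2$ along which $l_+$ increases by $2\pi$. On this
orbit the function $x=C\sin^2(l_+/2)=A\sin^2(l_-/2)$ satisfies
$$
2x'=-AC\sin l_+\sin l_-,\qquad x'^2=4x^2(A-x)(C-x).
$$
Hence
$$
x(s)=\frac{2AC}{A+C+(A-C)\cosh2\lambda s},\qquad \lambda=\sqrt{AC}.
$$
The Melnikov function is
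\begin{align*}
\mathcal I(\theta)&=\int_\R\Big(-2\mu_+x'\cos(s+\theta)-\frac{\mu_-}Nl_+'\Big)ds\\
&=-2\mu_+\sin\theta\int_\R x\cos s\,ds-\frac{2\pi\mu_-}N .
\end{align*}
As $N\to\infty$, dominated convergence gives
$\lambda\int x\cos s\,ds\to C\int\sech^2\tau\,d\tau=2C$. So the coefficient of
$\sin\theta$ has exact order $N^{-1/2}$, and $\mathcal I$ has simple zeros for
large $N$. Fix such an $N$, and then a small $\eps>0$. The period map has a
horseshoe.

The chosen reduced motions form a whole level of the proper map
$(e_+,j_+,e_-,j_-)$. Let $\NN$ be a Liouville torus on a nearby level. The
system \eqref{l} on $\T^2\times\NN$ is a factor of the flow on
$\pi^{-1}(\NN)$. The set $Y=\NN\cap\{z_+=0,\ \dot z_+<0\}$ is a compact
transversal section. The first component of the return map on $\T^2\times Y$
is uniformly close to the above period map, based at $s=\pi/2$. Lemma
\ref{robust} now completes the proof of Theorem \ref{DGthm}(i). $\Box$

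\subsection{The Case $n\ge5$}
If $D=0$, then $\kappa$ is constant and the reconstruction is tame. The system
contains the systems on the upper left blocks $SO(4)$ and $SO(5)$ as invariant
subsystems. By (i), it remains to treat $n=5$ with $|J_{13}|=|J_{24}|=d>0$.

Take $g_0(t)\in SO(4)$, with the second pendulum at rest and the first one on a
torus of the family \eqref{osc}. Let $\NN$ be the resulting invariant
$2$-torus. The last column of $P$ is zero, and its $2\times2$ part is
multiplication by $p_+/2a$.

The rows of $X/d$ are orthonormal. So the matrix $U$ formed by its first two
columns has largest singular value $|U_+|+|U_-|=1$. From \eqref{X} we obtain a
closed equation for $U_+$:
$$
\dot U_+=cp_+\big(|U_+|^2+|U_-|^2-1\big)=-2cp_+|U_+|(1-|U_+|),
\qquad c=\frac d{2a}.
$$
The quantity $U_+e^{-i\alpha_+}$ does not depend on the decomposition
$g=g_0\kappa$, and on each fiber it takes all values in the closed unit disc.
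Together with $(z_+,\dot z_+)$, it defines a factor of the flow on
$\pi^{-1}(\NN)$. Put $U_+e^{-i\alpha_+}=\xi^2$. This substitution is at most
two-to-one, so by Bowen's inequality it does not change the entropy. In the
time $ds=r_+dt$ we get
\begin{equation}\label{xi}
\xi'=-c\bar\xi(1-|\xi|^2)-\tfrac i2k(s)\xi .
\end{equation}
It suffices to find a horseshoe in \eqref{xi}. The period of \eqref{osc} can be
made independent of $\eps$ by rescaling $s$. This adds a multiple of $X_0$ to
the perturbation and does not affect the Melnikov function.

Put $\ell=-\log(1-|\xi|^2)$ and $E=2c\im\xi^2-k_0\ell$. Then
$$
\ell'=-2c\re\xi^2,\qquad E'=(k-k_0)\ell' .
$$
For $k=k_0$, equation \eqref{xi} is the Hamiltonian system
$\xi'=\frac i2(1-|\xi|^2)\partial E/\partial\bar\xi$. If $0<k_0<2c$, the origin
is a saddle. On the level $E=0$ we have
\begin{equation}\label{ell}
\ell'^2=q(\ell)\big(q(\ell)+2k_0\ell\big),\qquad
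q(\ell)=2c(1-e^{-\ell})-k_0\ell .
\end{equation}
The concave function $q$ has a simple positive zero $\ell_*$. So there is a
homoclinic loop on which $\ell(s)$ is even and $\ell(0)=\ell_*$.
Differentiating \eqref{ell}, we get
$$
\ell''+k_0^2\ell=\Psi,\qquad \Psi=4c^2e^{-\ell}(1-e^{-\ell}).
$$
Integration by parts now gives
\begin{equation}\label{mel}
\mathcal I(\theta)=\int_\R\ell'\cos\nu(s+\theta)\,ds
=\frac{\nu\sin\nu\theta}{k_0^2-\nu^2}\int_\R\Psi\cos\nu s\,ds .
\end{equation}
It remains to find $k_0$ for which the last integral is nonzero.

Let $k_0\to0$, so that $\nu\to1$ and $\ell_*\to\infty$. Define $s_0>0$ by
$\ell(s_0)=\log2$. It depends continuously on $k_0$, and $s_0\to\infty$ because
$|\ell'|\le2c$. The limit of \eqref{ell} for $s>0$ is $\ell'=-2c(1-e^{-\ell})$.
Hence $\Psi(s_0+\tau)\to c^2\sech^2c\tau$ for each $\tau$.

This convergence is dominated. Indeed, for small $k_0$ we have
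$q(\log2)\ge c/2$. By concavity, $q(\ell)\ge c\ell/2$ on $[0,\log2]$, so
$\ell(s_0+\tau)\le e^{-c\tau/2}$ for $\tau\ge0$. On $[\log2,\ell_*]$ we have
$q(\ell)\ge\frac c2(1-\ell/\ell_*)$ and $q(\ell)+2k_0\ell\ge c$. So for
$-s_0\le\tau\le0$,
$$
|\tau|\le\frac{\sqrt2}c\int_0^{\ell(s_0+\tau)}\frac{dx}{\sqrt{1-x/\ell_*}}
\le\frac3c\,\ell(s_0+\tau).
$$
In both cases $\Psi(s_0+\tau)\le4c^2e^{-c|\tau|/3}$. Since $\Psi$ is even, it
follows that
\begin{align*}
\int_\R\Psi\cos\nu s\,ds
&=2\cos\nu s_0\int_\R c^2\sech^2(c\tau)\cos\tau\,d\tau+o(1)\\
&=\frac{2\pi\cos\nu s_0}{\sinh(\pi/2c)}+o(1).
\end{align*}
There are arbitrarily small $k_0$ with $\cos\nu s_0=1$. For these, the function
\eqref{mel} has simple zeros, and \eqref{xi} has a horseshoe for small
$\eps\neq0$. This proves Theorem \ref{DGthm}(ii). $\Box$

\begin{thebibliography}{99}

\bibitem{AGJ} J. M. Arms, M. J. Gotay and G. Jennings, Geometric and algebraic
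reduction for singular momentum maps, Adv. Math. {\bf 79} (1990), 43--103.

\bibitem{AMM} J. M. Arms, J. E. Marsden and V. Moncrief, Symmetry and
bifurcations of momentum mappings, Comm. Math. Phys. {\bf 78} (1981), 455--478.

\bibitem{AEG} R. Azuaje, A. M. Escobar-Ruiz and I. Gutierrez-Sagredo,
Hamiltonian reduction from particular integrals, arXiv:2607.07057.

\bibitem{BL} L. Bates and E. Lerman, Proper group actions and symplectic
stratified spaces, Pacific J. Math. {\bf 181} (1997), 201--229.

\bibitem{Ber} A. L. Bertozzi, Heteroclinic orbits and chaotic dynamics in
planar fluid flows, SIAM J. Math. Anal. {\bf 19} (1988), 1271--1294.

\bibitem{BBM} I. A. Bizyaev, A. V. Borisov and I. S. Mamaev, The Hess-Appelrot
system and its nonholonomic analogs, arXiv:1607.07977.

\bibitem{Bo} R. Bowen, Entropy for group endomorphisms and homogeneous spaces,
Trans. Amer. Math. Soc. {\bf 153} (1971), 401--414.

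\bibitem{Bu} L. Butler, Integrable geodesic flows with wild first integrals:
the case of two-step nilmanifolds, Ergodic Theory Dynam. Systems {\bf 23}
(2003), 771--797.

\bibitem{DG} V. Dragovi\'c and B. Gaji\'c, Systems of Hess-Appel'rot type,
Comm. Math. Phys. {\bf 265} (2006), 397--435.

\bibitem{DGJ} V. Dragovi\'c, B. Gaji\'c and B. Jovanovi\'c, Systems of
Hess-Appel'rot type and Zhukovskii property, Int. J. Geom. Methods Mod. Phys.
{\bf 6} (2009), 1253--1304.

\bibitem{GH} J. Guckenheimer and P. Holmes, {\it Nonlinear Oscillations,
Dynamical Systems, and Bifurcations of Vector Fields}, Springer, 1983.

\bibitem{GS} V. Guillemin and S. Sternberg, {\it Symplectic Techniques in
Physics}, Cambridge University Press, 1984.

\bibitem{Jo} B. Jovanovi\'c, Partial reductions of Hamiltonian flows and
Hess-Appel'rot systems on $SO(n)$, Nonlinearity {\bf 20} (2007), 221--240;
numbering as in arXiv:math-ph/0611062.

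\bibitem{Jo2} B. Jovanovi\'c, Symmetries and integrability, Publ. Inst. Math.
(Beograd) {\bf 84(98)} (2008), 1--36.

\bibitem{LM} P. Libermann and C.-M. Marle, {\it Symplectic Geometry and
Analytical Mechanics}, Reidel, 1987.

\bibitem{OR} J.-P. Ortega and T. S. Ratiu, {\it Momentum Maps and Hamiltonian
Reduction}, Birkh\"auser, 2004.

\bibitem{Pi} S. Yu. Pilyugin, Inverse shadowing by continuous methods,
Discrete Contin. Dyn. Syst. {\bf 8} (2002), 29--38.

\bibitem{SL} R. Sjamaar and E. Lerman, Stratified symplectic spaces and
reduction, Ann. of Math. {\bf 134} (1991), 375--422.

\bibitem{Wa} J. Watts, Differential spaces, vector fields, and orbit-type
stratifications, arXiv:1104.4084.

\bibitem{Zi} S. L. Ziglin, Splitting of separatrices, branching of solutions
and nonexistence of an integral in the dynamics of a solid body, Trudy Moskov.
Mat. Obshch. {\bf 41} (1980), 287--303.

\end{thebibliography}

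\end{document}
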